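\documentclass[runningheads]{llncs}
\usepackage[margin=1.38in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Util}{\mathrm{Util}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FR}{\mathrm{FR}}
\newcommand{\PoSP}{\mathrm{PoSP}}
\newcommand{\HDG}{\ensuremath{\mathrm{HDG}}}
\newcommand{\RB}{\ensuremath{\mathrm{RB}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{Tight Bounds on the Price of Strategyproofness\\ in Fair Two-Resource Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Tight Bounds on the Price of Strategyproofness}
\institute{}
\maketitle

\begin{abstract}
We consider the division of two resources among $n$ agents with Leontief preferences, by mechanisms that satisfy share incentive, envy-freeness, Pareto optimality, and strategyproofness.
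The fair-ratio of Bei, Li, and Luo compares such a mechanism with the best fair allocation.
For social welfare, Lou and Luo showed that the best possible fair-ratio lies between $1+\Omega(1/n)$ and $1+1/n$.
We prove that it equals $1+(\frac14+o(1))/n$.
The upper bound comes from a new mechanism, which averages a family of water-filling allocations and then hands out the leftover resources without damaging incentives.
We also show that when the worst case is taken over all $n$, the best fair-ratio is exactly $9/8$ for social welfare and exactly $3/2$ for utilization.
\end{abstract}

\section{Introduction}
A shared computing cluster has to divide resources such as CPU and memory among users whose jobs need them in different fixed proportions.
The standard solution is the \emph{Dominant Resource Fairness (DRF)} mechanism of Ghodsi et al.~\cite{Ghodsi2011}, which has four properties.
Nobody prefers an equal split (\emph{share incentive, SI}) or another user's bundle (\emph{envy-freeness, EF}).
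Nobody can be made better off at no cost to the others (\emph{Pareto optimality, PO}).
Finally, nobody gains by misreporting (\emph{strategyproofness, SP}).

These properties are expensive when measured against the unconstrained optimum: with $m$ resources, each of SI, EF, and SP alone can cost a factor of $m$ in social welfare~\cite{Parkes2015}.
Bei, Li, and Luo~\cite{BLL} therefore proposed the \emph{fair-ratio}, whose benchmark is the best allocation satisfying SI and EF.
They called the best fair-ratio of a mechanism with all four properties the \emph{price of strategyproofness}.
For two resources and many agents, they bounded it by $3-\sqrt3\approx1.268$ for social welfare and by $\frac32$ for utilization.
Lou and Luo~\cite{LouLuo} recently lowered the welfare bound to $1+\frac1n$ for $n$ agents, and proved a lower bound of $1+\Omega(\frac1n)$.

In this work we close the constant-factor gap between these two bounds on the welfare loss.

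\subsection{Our results}
Our main result is a deterministic mechanism $\HDG$ for two resources.
For all large $n$, it satisfies SI, EF, PO, and SP and has fair-ratio at most
\[
1+\frac{1}{4n}+O\Big(\frac{1}{n\log n}\Big)
\]
for social welfare (Theorem~\ref{thm:HDG}).
No mechanism satisfying SI and SP can improve the constant $\frac14$ (Lemma~\ref{lem:lower}).
The mechanism serves to identify this constant: its threshold on $n$ is very large, and we make no claim about its running time.

We then turn to small populations.
A finer analysis of resource balancing, the idea behind the mechanism of~\cite{LouLuo}, gives fair-ratios of at most $\frac98$ for social welfare and $\min\{\frac32,\frac n{n-1}\}$ for utilization, for every $n\ge2$ (Theorem~\ref{thm:RB}).
The values $\frac98$ and $\frac32$ are optimal for $n=2$, so they are the exact prices of strategyproofness when $n$ is unrestricted.
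Table~\ref{tab:result} compares these results with earlier ones.
For utilization with large $n$, our bounds on the loss still differ by a factor of $2$.

\begin{table}[t]
\caption{Price of SP with two resources.}
\label{tab:result}
\centering
\setlength{\tabcolsep}{8pt}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{@{}lll@{}}
\toprule
 & Social Welfare & Utilization\\ \midrule
Bei, Li, and Luo~\cite{BLL} & $[1,\,3-\sqrt3+\frac1{2n}]$ & $[1,\,\frac{3}{2-1/n}]$\\
Lou and Luo~\cite{LouLuo} & $[1+\Omega(\frac1n),\,1+\frac1n]$ & --\\
Theorem~\ref{thm:price}, $n\to\infty$ & $1+\frac{1+o(1)}{4n}$ & $[1+\frac{1-o(1)}{2n},\,1+\frac1{n-1}]$\\
Theorem~\ref{thm:price}, worst $n$ & $\frac98$ & $\frac32$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related work}
The mechanisms UNB and BAL$^*$ of~\cite{BLL} group the agents by dominant resource, and within a group raise those who hold the least of the other resource.
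We use this water-filling procedure throughout.
The closest work to ours is~\cite{LouLuo}.
Its mechanism \emph{Corrected Resource Balancing (CRB)} balances the loads of the two resources up to a one-agent correction, and attains the bound $1+\frac1n$.
The rule in Section~\ref{sec:RB} is built on the same principle.
We claim no novelty for that rule, only for the sharper bounds.

With $m\ge3$ resources, the price of SP for social welfare is $m$.
This was shown in~\cite{BLL} for $m\ge4$ and in~\cite{LouLuo} for all $m\ge3$; the latter also reports an independent proof for $m=3$ by Fithian, Niazadeh, and Nuti.
Axiomatic studies of strategyproof rules for Leontief preferences include~\cite{Nicolo2004,Li2013}.

Two ingredients of $\HDG$ have precedents elsewhere.
Exponentially distributed perturbations are a familiar way to obtain multiplicative stability in online learning~\cite{KV} and differential privacy~\cite{DMNS}.
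Favoring the agents with the smallest total holdings is the principle of \emph{asset fairness}, discussed in~\cite{Ghodsi2011}.

\section{Preliminaries}

\subsection{Multi-resource allocation}
We use the model of~\cite{BLL} with $n\ge2$ agents and two divisible resources.
To shorten formulas, \emph{we scale the supply of each resource to $n$}, which changes no ratio.
Agent $i$ has a demand vector $\mathbf d_i=(d_{i1},d_{i2})\in(0,1]^2$ with $\max_r d_{ir}=1$, and values a bundle $\mathbf A_i$ at $\min_r A_{ir}/d_{ir}$.
All allocations, including the benchmarks, are \emph{non-wasteful}: $\mathbf A_i=u_i\mathbf d_i$, where $u_i$ is the utility of $i$.
We identify an allocation with the vector $\mathbf u$.
The \emph{slack} of resource $r$ is $\sigma_r=n-\sum_iu_id_{ir}$, and $\mathbf u$ is \emph{feasible} if $\sigma_1,\sigma_2\ge0$.
A \emph{mechanism} maps reported demand vectors to a feasible allocation.

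\subsection{Properties of mechanisms}
Say that one bundle \emph{dominates} another if it contains strictly more of both resources.
Demands are positive and allocations are non-wasteful, so an agent prefers a bundle to its own exactly when that bundle dominates its own.
The four properties therefore take the following form.

\begin{definition}
A feasible allocation is \emph{SI} if $u_i\ge1$ for all $i$, \emph{EF} if no agent's bundle dominates another's, and \emph{PO} if $\min\{\sigma_1,\sigma_2\}=0$.
It is \emph{fair} if it is SI and EF.
A mechanism has one of these properties if all its outputs do.
It is \emph{SP} if no agent can obtain, by changing its own report, a bundle that dominates its truthful bundle.
\end{definition}

EF amounts to the linear inequalities $u_i\ge u_j\min_r d_{jr}/d_{ir}$.
Hence it is preserved under sums and averages of allocations.

\subsection{Approximation ratio}
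The \emph{social welfare} of $\mathbf u$ is $\SW(\mathbf u)=\sum_iu_i$, and its \emph{utilization} is $1-\max_r\sigma_r/n$.
Let $\OPT$ be the largest social welfare of a fair allocation.

\begin{definition}[\cite{BLL}]
The \emph{fair-ratio} $\FR_{\SW}(f)$ of a mechanism $f$ is the supremum, over instances with $n$ agents, of $\OPT$ divided by the social welfare of the output of $f$.
The fair-ratio $\FR_{\Util}(f)$ is defined in the same way for utilization.
\end{definition}

\section{Two Types of Resources}
Let $G_1$ contain the agents with $\mathbf d_i=(1,e_i)$, and $G_2$ the remaining agents, with $\mathbf d_i=(e_i,1)$.
Let $a_k=\min_{i\in G_k}e_i$, with $a_k=1$ if $G_k$ is empty.
Our definitions are symmetric in the two groups, and we often state them, and the lemmas, for one group only.
When every agent has utility $1$, the slacks are
\[
R_1=\sum_{i\in G_2}(1-e_i)\quad\text{and}\quad R_2=\sum_{i\in G_1}(1-e_i).
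\]
For any allocation put $P_k=\sum_{i\in G_k}(1-e_i)u_i$. Then
\begin{equation}\label{eq:id}
\SW=n+P_1-\sigma_2=n+P_2-\sigma_1 .
\end{equation}
So a feasible allocation has $\SW\le n+\min\{P_1,P_2\}$, with equality if it is PO.
We write $W=\OPT-n$ and $z^+=\max\{z,0\}$.

The \emph{water-filling allocation} with \emph{levels} $(t_1,t_2)$ gives each $i\in G_k$ the utility $\max\{1,t_k/e_i\}$.
Compared with utility $1$ for everybody, group $G_k$ at level $t$ uses the additional amounts
\[
x_k(t)=\sum_{i\in G_k}(t/e_i-1)^+\quad\text{and}\quad p_k(t)=\sum_{i\in G_k}(t-e_i)^+
\]
of its dominant and non-dominant resource, respectively. Thus
\[
\sigma_1=R_1-x_1(t_1)-p_2(t_2),\qquad P_1(t)=R_2+x_1(t)-p_1(t),\qquad p_1(1)=R_2 .
\]
The \emph{active set} of $G_k$ at level $t$ is $S=\{i\in G_k:e_i<t\}$.
We write $s=|S|$ and $D=\sum_{i\in S}1/e_i$ for the slopes of $p_k$ and $x_k$.
The harmonic mean $s/D$ is at most $t$ and is nondecreasing in $t$.

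Define $\varphi_k:\mathbb R\to\mathbb R$ by $\varphi_k(x_k(t))=p_k(t)$ for $t\in[a_k,1]$, extended by $0$ to the left and with slope $1$ to the right.
This function is convex, nondecreasing, $1$-Lipschitz, and strictly increasing on $[0,\infty)$.

The following lemma is implicit in~\cite{BLL} and explicit in~\cite{LouLuo}.

\begin{lemma}\label{lem:wf}
A feasible water-filling allocation is fair, and has $t_k\le1$ if $G_k\neq\emptyset$.
Some feasible water-filling allocation with levels $t_k^*\in[a_k,1]$ has social welfare $\OPT$.
\end{lemma}

\begin{proof}
If $G_1\ne\emptyset$ and $t_1>1$, then everybody has at least one unit of resource~2 and somebody has more, which is infeasible.
So nobody holds more than one unit of its non-dominant resource, and there is no envy between the groups.
Within $G_k$, an envied agent has utility above $1$, so it holds exactly $t_k$ of the non-dominant resource.
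No member of $G_k$ holds less, so there is no envy.

Now let $\mathbf u$ be fair.
For a nonempty $G_k$, choose $t\ge a_k$ so that the numbers $\delta_i=u_i-\max\{1,t/e_i\}$ sum to zero over $G_k$.
By SI, $\delta_i<0$ if and only if $e_iu_i<t$.
By EF, $e_i\le e_j$ implies $e_iu_i\le e_ju_j$.
So the negative $\delta_i$ belong to the smallest $e_i$, which gives $\sum_{i\in G_k}e_i\delta_i\ge0$.
Replacing $\mathbf u$ by water-filling in both groups thus preserves social welfare and feasibility.\qed
\end{proof}

We write $x_k^*=x_k(t_k^*)$. Note that $W=x_1^*+x_2^*\le P_k(t_k^*)$ and $x_k^*\le R_k$.

\subsection{Mechanism $\HDG$}
We begin with the example from which the constant $\frac14$ arises.

\myparagraph{Example 1.}
Agent~1 has demand $(1,a)$ and all other agents have demand $(\frac12,1)$.
As $a$ grows from $0$ to $1/(1+R_1)$, the optimal extra utility $x_1^*$ of agent~1 grows from $R_1-\frac12$ to $R_1$.
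Under SP this utility cannot grow at all.
A mechanism can hedge by giving agent~1 the midpoint $R_1-\frac14$, which loses at most $\frac14$ at either end.
\medskip

Mechanism $\HDG$ (for ``hedging''), described in Algorithm~\ref{alg:HDG}, has three steps.
Step~1 extends this choice to all instances.
For $t\in[0,1]$ let
\[
\nu(t)=\max\Big\{\tfrac12,\sqrt{(2t-1)^+}\Big\}\quad\text{and}\quad\rho(t)=\nu(t)\big(1-\nu(t)\big).
\]
Then $0\le\rho\le\frac14$, $2t-1\le\nu^2$, and $\rho$ has derivative $\rho_t=1/\nu-2\in[-1,0]$. Put
\[
g_1(t)=R_2-\max\{1-a_1,\;p_1(t)+\rho(t)\}\quad\text{and}\quad c_1=R_1-1+a_2\ge0 .
\]
Here $g_1(t)$ estimates the amount of resource~2 left for raising $G_2$, and
\begin{equation}\label{eq:g}
R_2-p_1(t)-1\le g_1(t)\le R_2-p_1(t).
\end{equation}
Given a margin $\theta>0$, let $T_1^\theta$ be the largest $t\in[a_1,1]$ satisfying
\begin{align}
x_1(t)+\varphi_2(g_1(t))&\le R_1-\tfrac14-\theta,\tag{C1}\label{C1}\\
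p_1(t)&\le\varphi_1(c_1)+\tfrac14(1-\theta)^+,\tag{C2}\label{C2}\\
t&\le1-\theta/(1+R_1),\tag{C3}\label{C3}
\end{align}
and let $T_1^\theta=a_1$ if there is no such $t$.
Define $T_2^\theta$ symmetrically.
Condition~\eqref{C1} is the hedge, and~\eqref{C2} leaves room for the hedge of the other group.
Condition~\eqref{C3} limits the sensitivity of the allocation to a single report.

Let $\mathbf v^\theta$ be the water-filling allocation with levels $(T_1^\theta,T_2^\theta)$.
A superscript $\theta$, as in $x_k^\theta,p_k^\theta,P_k^\theta,\sigma_r^\theta$, refers to this allocation.
We call $G_k$ \emph{raised} at $\theta$ if $T_k^\theta>a_k$; all three of its conditions then hold.

The allocation $\mathbf v^\theta$ need not be PO.
Handing out its slack is delicate, since the recipients can influence the slack through their reports.
Step~2 therefore averages over $\theta$, which bounds the influence of an agent with a small bundle \emph{relative to the slack}.
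Step~3 gives the slack to such agents only, with weights that fall steeply enough in the bundle size to outweigh this influence.

\begin{algorithm}[t]
\DontPrintSemicolon
$\mathbf v^\theta\leftarrow$ water-filling with levels $(T_1^\theta,T_2^\theta)$, for $\theta>0$\tcp*{step 1}
$\bar{\mathbf v}\leftarrow\int_0^\infty\mathbf v^\theta\,\eps^{-1}\exp(-\theta/\eps)\,d\theta$, with slacks $\bar\sigma_1,\bar\sigma_2$\tcp*{step 2}
$y_j\leftarrow(1+e_j)\bar v_j$ and $w_j\leftarrow((4-y_j)^+)^\lambda$ for each agent $j$\tcp*{step 3}
$B_r\leftarrow\sum_j w_jd_{jr}/(1+e_j)$ for $r=1,2$\;
$\xi\leftarrow\min\{\bar\sigma_1/B_1,\ \bar\sigma_2/B_2\}$\;
\Return $u_j=\bar v_j+\xi w_j/(1+e_j)$ for each agent $j$\;
\caption{$\HDG(\mathbf d_1,\dots,\mathbf d_n)$}
\label{alg:HDG}
\end{algorithm}

The parameters are
\begin{equation}\label{eq:par}
\lambda=\tfrac14\log_3n\quad\text{and}\quad\eps=3(C_0+1)/\lambda,
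\end{equation}
where $C_0$ is the absolute constant of Lemma~\ref{lem:stable}.
Until Lemma~\ref{lem:four} we use only that $0<\eps\le\frac14$ and $\lambda>0$, so this choice is not circular.

\begin{theorem}\label{thm:HDG}
There are absolute constants $K$ and $n_0$ such that, with $2$ resources and $n\ge n_0$ agents, mechanism $\HDG$ satisfies SI, EF, PO, and SP, and has
\[
\FR_{\SW}(\HDG)\le1+\frac1n\Big(\frac14+\frac K{\log n}\Big).
\]
\end{theorem}

The proof consists of Lemmas~\ref{lem:slope} to~\ref{lem:four}.
The first of them explains the choice of $\rho$.

\begin{lemma}\label{lem:slope}
On each smooth piece in $(a_1,1)$, the slope $\Delta$ in $t$ of the left side of~\eqref{C1} satisfies
$\max\{D-s,\,1/a_1\}\le\Delta\le D$.
\end{lemma}

\begin{proof}
If the first term of the maximum in $g_1$ applies, then $\Delta=D$ and the claim is clear.
Otherwise $\Delta=D-\beta(s+\rho_t)$, where $\beta\in[0,1]$ is a slope of $\varphi_2$.
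As $s+\rho_t\ge0$, we get $D\ge\Delta\ge D-s-\rho_t\ge D-s$.

Let $S^-$ be $S$ with one agent of demand $a_1$ removed.
To obtain $D-s-\rho_t\ge1/a_1$, we need
\begin{equation}\label{eq:kappa}
\sum_{j\in S^-}(1/e_j-1)\ge1+\rho_t=1/\nu-1 .
\end{equation}
The inequality $p_1(t)+\rho\ge1-a_1$ gives
\[
\sum_{j\in S^-}(t-e_j)\ge1-t-\rho\ge\tfrac12(1-\nu)^2>0,
\]
so $S^-\neq\emptyset$.
If $S^-=\{j\}$, then $e_j\le2t-1+\rho\le\nu$ and~\eqref{eq:kappa} follows.
If $|S^-|\ge2$, the left side of~\eqref{eq:kappa} is at least
\[
\frac{2(1-t)}t\ge\frac{2(1-\nu^2)}{1+\nu^2}\ge\frac{1-\nu}\nu,
\]
where the last step uses $\nu\ge\frac12$.\qed
\end{proof}

Thus the left side of each of \eqref{C1}--\eqref{C3} increases on $[a_1,1]$ with slope at least~$1$.
If $T_1^\theta<1$, then at $t=T_1^\theta$ one of the conditions is tight or violated.
Condition~\eqref{C2} is never violated there, since $p_1(a_1)=0$.
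The levels are nonincreasing in $\theta$, so the slacks are nondecreasing.

Next we show that step~1 is feasible and loses little in $P_1$ and $P_2$.

\begin{lemma}\label{lem:step1}
The following hold for every $\theta>0$.
\begin{enumerate}
\item[(a)] $\mathbf v^\theta$ is fair, and $\sigma_k^\theta\ge\theta$ if $G_k$ is raised.
\item[(b)] $P_k^\theta\ge W-\frac14-\theta$ for $k=1,2$.
\item[(c)] Suppose $G_1$ is raised. Then $P_1^\theta\le W+1$, and there is a level $\tau\in[a_2,1)$ with $x_2(\tau)=g_1(T_1^\theta)^+$.
If moreover \eqref{C1} is tight, then $R_1\le P_2(\tau)\le P_1^\theta+\frac14+\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the superscript $\theta$ and write $g_1=g_1(T_1)$.

(a) If $G_1$ is not raised, then $\sigma_1=R_1-p_2\ge0$.
If it is raised, then~\eqref{C1} gives
\[
\sigma_1\ge\tfrac14+\theta+\varphi_2(g_1)-\varphi_2(x_2).
\]
When the first term of the maximum applies, $g_1=c_2$, and~\eqref{C2} for $G_2$ yields $\sigma_1\ge\theta$.
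Otherwise $g_1=x_2+\sigma_2-\rho(T_1)\ge x_2+\min\{\sigma_2,0\}-\frac14$.
In both cases $\sigma_1\ge\theta+\min\{\sigma_2,0\}$.
So $\sigma_1<0$ would imply $\sigma_2<\sigma_1<0$, and then by symmetry $\sigma_1<\sigma_2$, a contradiction.
Both slacks are therefore nonnegative, and (a) follows from Lemma~\ref{lem:wf}.

(b) Let $k=1$. As $P_1(t_1^*)\ge W$, we may assume $T_1<t_1^*\le1$. There are three cases.

\emph{Case 1: \eqref{C1} is tight or violated.}
We have $R_2-p_1\ge R_2-p_1(t_1^*)\ge x_2^*$ and $\varphi_2(x_2^*)\le R_1-x_1^*$. Hence
\[
R_1-\tfrac14-\theta-x_1\le\varphi_2(R_2-p_1)\le(R_1-x_1^*)+(R_2-p_1-x_2^*),
\]
which rearranges to $W\le P_1+\frac14+\theta$.

\emph{Case 2: \eqref{C2} is tight.}
Then $c_1\le x_1<x_1^*\le R_1<c_1+1$.
So $P_1(t_1^*)-P_1\le x_1^*-x_1<1$, which suffices if $\theta\ge\frac34$.
Otherwise put $\kappa=(1-\theta)/4$ and $h=x_1-c_1\in[\kappa,1)$.
By convexity, $\varphi_1$ has slope at least $\kappa/h$ to the right of $x_1$. Therefore
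\[
P_1(t_1^*)-P_1\le(1-h)(1-\kappa/h)\le(1-\sqrt\kappa)^2\le\Big(\frac{1+\theta}2\Big)^2\le\frac14+\theta .
\]

\emph{Case 3: \eqref{C3} is tight or violated.}
For $j\in G_1$ let $u_j^*=\max\{1,t_1^*/e_j\}$. We claim that
\[
(1-e_j)(u_j^*-v_j)\le(1-T_1)(u_j^*-1).
\]
This is clear if $e_j\ge T_1$.
Otherwise the right side minus the left side equals $(1-t_1^*)(T_1-e_j)/e_j\ge0$.
Summing over $j$ gives $P_1(t_1^*)-P_1\le(1-T_1)x_1^*\le(1-T_1)R_1\le\theta$.

(c) By~\eqref{C1}, $\varphi_2(g_1)<R_1=p_2(1)$, so $\tau$ exists.
The levels $(T_1,\tau)$ are feasible by~\eqref{C1} and~\eqref{eq:g}.
Hence $W\ge x_1+g_1\ge P_1-1$.
If~\eqref{C1} is tight, then
\[
R_1\le P_2(\tau)=R_1+g_1^+-\varphi_2(g_1)=g_1^++x_1+\tfrac14+\theta\le P_1+\tfrac14+\theta,
\]
because $g_1^+\le R_2-p_1$.\qed
\end{proof}

We move to step~2.
Let $\E$ denote expectation over an exponentially distributed $\theta$ with mean $\eps$.
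A bar denotes this average, and a dot denotes $\partial/\partial\theta$.
We will use that, for levels $t\le\hat t\le1$ and $j\in G_k$,
\begin{equation}\label{eq:share}
\max\{1,\hat t/e_j\}-\max\{1,t/e_j\}\le P_k(\hat t)-P_k(t)+1 .
\end{equation}
Indeed, the left side $\delta$ satisfies $(1-e_j)\delta\le P_k(\hat t)-P_k(t)$ and $e_j\delta\le1$.

\begin{lemma}\label{lem:step2}
The allocation $\bar{\mathbf v}$ is fair, and for all $k,r\in\{1,2\}$ and $\theta>0$:
\begin{enumerate}
\item[(a)] $\bar P_k\ge W-\frac14-\eps$ and $P_k^\theta\le\min\{P_k^\eps,\bar P_k\}+\frac32$;
\item[(b)] if $\bar v_j\le4$, then $v_j^\eps\le7$ and $v_j^\theta\le10$;
\item[(c)] $\sigma_r^\eps\le3\bar\sigma_r$ and $\min\{\bar\sigma_1,\bar\sigma_2\}\le\sqrt n$;
\item[(d)] $\E\,\dot\sigma_r^\theta\le\min\{\bar\sigma_r,5\sqrt n\}/\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fairness and the first part of (a) follow by averaging Lemma~\ref{lem:step1}.
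Both $P_k^\eps$ and $\bar P_k$ are at least $\max\{P_k(a_k),W-\frac12\}$, while $P_k^\theta\le\max\{P_k(a_k),W+1\}$.
This proves the second part.

(b) We have $\Pr[\theta\le\eps]>\frac47$, so $v_j^\eps\le\frac74\bar v_j\le7$.
The bound on $v_j^\theta$ follows from (a) and~\eqref{eq:share}.

(c) The first part holds because $\Pr[\theta\ge\eps]>\frac13$.
Let $z=\min_r\bar\sigma_r$, and note that $z\le R_1,R_2$.
Add a common amount to all utilities in $\bar{\mathbf v}$ until a resource runs out.
This amount is at least $z/n$, so each $P_k$ grows by at least $z^2/n$.
The result is fair and PO.
By~\eqref{eq:id} and (a), $W\ge W-\frac12+z^2/n$, so $z\le\sqrt n$.

(d) Integration by parts gives $\E\,\dot\sigma_r^\theta=(\bar\sigma_r-\sigma_r^{0+})/\eps\le\bar\sigma_r/\eps$, where $0+$ denotes the limit $\theta\downarrow0$.
Put $\delta_j=v_j^{0+}-\bar v_j\ge0$.
Then $\sum_j(1-e_j)\delta_j\le3$ by (a).
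Also $e_j\delta_j\le1-e_j$, since both utilities lie in $[1,1/e_j]$.
So $\sum_j(e_j\delta_j)^2\le3$, and by Cauchy--Schwarz
$\bar\sigma_r-\sigma_r^{0+}\le\sum_j\delta_j\le3+\sqrt{3n}\le5\sqrt n$.\qed
\end{proof}

We now study the effect of a single report.
Fix the reports of all agents except $i$, and let $i$ report $(1,e)$.
For the rest of this subsection a prime denotes $\partial/\partial e$.
Write $(U,H)=(\bar v_i,e\bar v_i)$ for the bundle of $i$ after step~2.

\begin{lemma}\label{lem:stable}
The allocation $\bar{\mathbf v}$ is locally Lipschitz in $e\in(0,1]$, and $U'\le0\le H'$ almost everywhere.
There is an absolute constant $C_0$ such that, for almost every $e$ with $U\le4$ and for $r=1,2$,
\[
-H'-\frac{C_0\bar\sigma_r}{\eps e}\le\bar\sigma_r'\le|U'|+\frac{C_0\bar\sigma_r}\eps
\qquad\text{and}\qquad
\sum_{j\ne i}|\bar v_j'|\le|U'|+\frac{C_0\sqrt n}\eps .
\]
\end{lemma}

\begin{proof}
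For any $e_0>0$, the endpoints $a_k$ and both sides of \eqref{C1}--\eqref{C3} are Lipschitz in $(e,\theta)\in[e_0,1]\times(0,\infty)$.
The slopes in $t$ are at least $1$, so the levels are Lipschitz there as well.
We may therefore differentiate under $\E$ for almost every $e$.

The levels are also semialgebraic.
Up to a null set, the $(e,\theta)$-domain thus splits into finitely many open cells, on each of which the levels are smooth and every piecewise formula uses one fixed piece.
Moreover, on a cell each group is either not raised, or raised with one fixed condition tight.
We compute within a cell and omit the superscript $\theta$.
A group that is not raised has constant utilities and contributes nothing below.
Note that $\dot\sigma_r=\sum_jd_{jr}|\dot v_j|$.

We first record how $\varphi_1$ depends on $e$.
Let $z^+=x_1(\tau)$ with $\tau\in[a_1,1)$, and put $\iota=1+\partial\varphi_1(z)/\partial e$ with $z$ held fixed.
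If $\tau\le e$, then $\iota=1$.
Otherwise let $s_\tau,D_\tau$ refer to the active set of $G_1$ at level $\tau$.
Differentiating $x_1(\tau)=z$ gives $D_\tau\,\partial\tau/\partial e=\tau/e^2$, and so $\iota=s_\tau\tau/(e^2D_\tau)$.
As $s_\tau\le\tau D_\tau$, in both cases
\begin{equation}\label{eq:iota}
0<\iota\le\max\{1,\tau/e\}^2 .
\end{equation}

\paragraph{The effect on $G_1$.}
Let $S,s,D,\Delta$ refer to $G_1$ at level $T_1$.
We show that $T_1'\ge0$, and that $T_1'\le v_i=T_1/e$ if $i\in S$.
This gives $v_i'\le0\le(ev_i)'$, hence $U'\le0\le H'$.

If~\eqref{C3} is tight, then $T_1'=0$.

If~\eqref{C2} is tight, then $R_1-1<c_1\le x_1\le R_1-\frac14-\theta$.
So $\theta<\frac34$ and $\dot T_1=-1/(4s)$.
Take $z=c_1$ above, so that $\tau\le T_1$.
For $i\notin S$ we have $T_1'=0$.
For $i\in S$ we have $T_1'=\iota/s$, which is at most $\max\{1,\tau/e\}\le v_i$, because $s_\tau\le s$, and $D_\tau\ge1/e$ when $\tau>e$.
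By~\eqref{eq:iota}, also $T_1'\le4v_i^2|\dot T_1|$.

If~\eqref{C1} is tight, then $\dot T_1=-1/\Delta$ and
\[
T_1'=\frac{\mathbf 1[i\in S]\,v_i/e+\beta\omega}{\Delta},
\]
where $\beta\in[0,1]$ is a slope of $\varphi_2$ and $\omega=-\partial g_1/\partial e\in\{0,1\}$ at fixed $t$.
Let $i\in S$.
If $\omega=0$, then $T_1'\le v_i$ because $\Delta\ge1/a_1\ge1/e$.
If $\omega=1$, then the first term of the maximum in $g_1$ applies, and $a_1$ is attained by another agent.
So $\Delta=D\ge2/e$ and $T_1'\le(v_i+e)/2\le v_i$.

From now on assume $U\le4$, so that $v_i\le10$ by Lemma~\ref{lem:step2}(b).
We claim that
\begin{equation}\label{eq:own}
\sum_{j\in G_1\setminus\{i\}}d_{jr}v_j'\le\frac{400}e\,\dot\sigma_r
\qquad\text{and}\qquad
\sum_{j\in G_1\setminus\{i\}}v_j'\le|v_i'|+400\,\dot\sigma_1,
\end{equation}
where all summands are nonnegative.
Both bounds are immediate when $T_1'\le400|\dot T_1|$.
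This covers all cases except that~\eqref{C1} is tight and $i\in S$.
In that case $T_1'\le(11/e)|\dot T_1|$, which gives the first bound.
For the second, differentiate~\eqref{C1} and use $s\le T_1D$ and $|\dot x_1|=D/\Delta\ge1$:
\[
\sum_{j\in G_1}v_j'=x_1'\le1+sT_1'\le1+(v_i^2+1)\frac D\Delta\le102\,|\dot x_1|\le102\,\dot\sigma_1 .
\]

\paragraph{The effect on $G_2$.}
Since $R_2'=-1$, differentiating the tight condition of $G_2$ gives $T_2'=\chi\dot T_2$.
Here $\chi=1-T_2$ for~\eqref{C3}, and $\chi\in[0,4]$ for~\eqref{C2}, because $c_2'\in\{0,-1\}$.
For~\eqref{C1} we get $\chi=\iota$, taken at $z=g_2(T_2)$.
In particular, the utilities in $G_2$ are nonincreasing in $e$.

Suppose~\eqref{C1} is tight for $G_2$.
Lemma~\ref{lem:step1}(b) and (c), the latter with the groups exchanged, give
\begin{equation}\label{eq:virt}
R_2\le P_1(\tau)\le P_2^\theta+\tfrac14+\theta\le P_1^\eps+2+\theta .
\end{equation}
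By~\eqref{eq:share} and $v_i^\eps\le7$, it follows that $\tau/e\le10+\theta$.
Furthermore, if $\tau>T_1^\eps$, then
\[
2+\theta\ge P_1(\tau)-P_1^\eps\ge(\tau-T_1^\eps)\sum_{j\in G_1:\,e_j<T_1^\eps}(1/e_j-1)\ge(\tau/T_1^\eps-1)\,x_1^\eps .
\]
Let $\theta\le1+x_1^\eps$.
If $x_1^\eps\le1$, then $\tau/e\le12$.
If $x_1^\eps>1$, then $\tau\le5T_1^\eps$ and $\tau/e\le35$.
Call $\theta$ \emph{exceptional} if $G_2$ is raised, its condition~\eqref{C1} is tight, and $\theta>1+x_1^\eps$.
By~\eqref{eq:iota}, $\chi\le121\theta^2$ for exceptional $\theta$, and $\chi\le35^2$ for all other $\theta$.
The latter therefore satisfy
\begin{equation}\label{eq:regular}
|p_2'|\le35^2\,\dot\sigma_1\quad\text{and}\quad|x_2'|\le35^2\,\dot\sigma_2 .
\end{equation}

\paragraph{Exceptional margins.}
Let $\theta$ be exceptional.
Then $\theta>1>\eps$, so $G_2$ is also raised at $\eps$.
Now let $s,D,\Delta$ refer to $G_2$ at level $T_2^\theta$, and let $s_0,D_0$ refer to $G_2$ at level $T_2^\eps$.
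Put
\[
\eta=\frac\eps{1+R_2}\quad\text{and}\quad
Z=x_1^\eps+\sigma_1^\eps=\sum_{j\in G_2}\big(1-\max\{e_j,T_2^\eps\}\big).
\]
By~\eqref{C3} we have $1-T_2^\eps\ge\eta$.
Hence $s_0\eta\le Z$ and $D_0-s_0\ge\max\{x_2^\eps,s_0\eta\}$.
Lemma~\ref{lem:slope} and the monotonicity of $s$ and $s/D$ in the level give
\[
|\dot p_2|=\frac s\Delta\le\min\Big\{s_0,\frac{s_0}{D_0-s_0}\Big\}
\le\frac Z{\eta\max\{1,x_2^\eps,Z\}}\le\frac{3Z}{\eta(1+P_2^\eps)},
\]
where the last step uses $P_2^\eps=x_2^\eps+Z$.
By~\eqref{eq:virt} and $P_2^\theta\le P_2^\eps$, we have $1+R_2\le3\theta(1+P_2^\eps)$.
Also $Z\le2\theta\sigma_1^\eps/\eps$, because $x_1^\eps<\theta$, and $x_1^\eps>0$ implies $\sigma_1^\eps\ge\eps$.
Therefore
\[
|\dot p_2|\le18\,\theta^2\sigma_1^\eps/\eps^2
\quad\text{and}\quad
|\dot x_2|=D/\Delta\le1+|\dot p_2| .
\]
We have $\E\theta^2=2\eps^2$ and $\E\theta^4=24\eps^4$.
So the exceptional margins contribute $O(\eps^2\sigma_1^\eps)$ to $\E|p_2'|$ and $O(\eps^2(1+\sigma_1^\eps))$ to $\E|x_2'|$, with absolute implied constants.

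If exceptional margins exist, then $\sigma_2^\eps\ge\eps$ and $\sigma_1^\eps-\sigma_2^\eps=P_2^\eps-P_1^\eps\le\frac32$, by Lemma~\ref{lem:step1} and~\eqref{eq:id}.
Together with Lemma~\ref{lem:step2}(c), this shows that $1+\sigma_1^\eps$ is both $O(\bar\sigma_2/\eps)$ and $O(\sqrt n)$, while $\sigma_1^\eps\le3\bar\sigma_1$.
Adding the contribution of~\eqref{eq:regular} and using Lemma~\ref{lem:step2}(d), we obtain
\begin{equation}\label{eq:cross}
\E|p_2'|=O\big(\min\{\bar\sigma_1,\sqrt n\}/\eps\big),\qquad
\E|x_2'|=O\big(\min\{\bar\sigma_2,\sqrt n\}/\eps\big).
\end{equation}

\paragraph{Combining the effects.}
We have $\sum_{j\in G_2}|v_j'|=|x_2'|$ and
\[
\sigma_1'=|v_i'|-\sum_{j\in G_1\setminus\{i\}}v_j'+|p_2'|,\qquad
\sigma_2'=-(ev_i)'-\sum_{j\in G_1\setminus\{i\}}e_jv_j'+|x_2'| .
\]
Take expectations, noting that $\E|v_i'|=|U'|$ and $\E(ev_i)'=H'$.
The claimed bounds follow from~\eqref{eq:own}, \eqref{eq:cross}, and Lemma~\ref{lem:step2}(d).\qed
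\end{proof}

The next lemma says that step~3 spreads the slack thinly.

\begin{lemma}\label{lem:step3}
We have $\xi\le100/\sqrt n$, and $B_r\ge\eps n/100$ for every $r$ with $\xi=\bar\sigma_r/B_r$.
\end{lemma}

\begin{proof}
Since $y_j\ge1$ and $\sum_jy_j\le2n$, at least $n/2$ agents have $y_j\le3$, and hence $w_j\ge1$.
So $B_1,B_2>0$ and $B_1+B_2=\sum_jw_j\ge n/2$.
If both $B_r$ are at least $n/100$, the claim follows from Lemma~\ref{lem:step2}(c).

Suppose instead that $B_2<n/100$, so that $B_1\ge n/3$.
Some agent $j$ with $y_j\le3$ then has $d_{j2}/(1+e_j)<\frac1{50}$, that is, $j\in G_1$ and $e_j<\frac1{49}$.
By Lemma~\ref{lem:step2}(b), $T_1^\eps\le e_jv_j^\eps<\frac12$.
We claim that
\[
\sigma_2^\eps\ge\eps\quad\text{and}\quad P_2^\eps\le P_1^\eps+\tfrac32 .
\]
If $G_2$ is raised at $\eps$, this follows from Lemma~\ref{lem:step1}.
Otherwise $\sigma_2^\eps=R_2-p_1^\eps\ge1-e_jv_j^\eps>\frac12$ and $P_2^\eps=R_1$.
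Condition~\eqref{C3} is strict for $G_1$, so either~\eqref{C1} is tight or violated, or~\eqref{C2} is tight.
In the first case $R_1\le x_1^\eps+(R_2-p_1^\eps)+\frac12=P_1^\eps+\frac12$.
In the second case $R_1<x_1^\eps+1\le P_1^\eps+1$.
This proves the claim.

Lemma~\ref{lem:step2}(a) and (c) now give $\bar\sigma_2\ge\eps/3$ and $\bar\sigma_1-\bar\sigma_2=\bar P_2-\bar P_1\le5$.
Hence $\bar\sigma_1\le\sqrt n+5$ and $\xi\le\bar\sigma_1/B_1\le18/\sqrt n$.
Moreover $\bar\sigma_1\le16\bar\sigma_2/\eps$.
So $\bar\sigma_2/B_2\le\bar\sigma_1/B_1$ is possible only if $B_2\ge\eps B_1/16\ge\eps n/48$.
The case $B_1<n/100$ is symmetric.\qed
\end{proof}

We are now in a position to verify the four properties.

\begin{lemma}\label{lem:four}
With the parameters~\eqref{eq:par} and all sufficiently large $n$, mechanism $\HDG$ satisfies SI, EF, PO, and SP, and its social welfare is at least $\OPT-\frac14-\eps$.
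\end{lemma}

\begin{proof}
Take $n$ so large that $\eps\le\frac14$ and $\lambda>1$.
By the choice of $\xi$, the output $\mathbf u$ is feasible and PO.
Since $\mathbf u\ge\bar{\mathbf v}$, it is SI, and~\eqref{eq:id} and Lemma~\ref{lem:step2}(a) give
\[
\SW(\mathbf u)\ge n+\min\{\bar P_1,\bar P_2\}\ge\OPT-\tfrac14-\eps .
\]
Let $r$ attain the minimum that defines $\xi$.
As $3^\lambda=n^{1/4}$, Lemma~\ref{lem:step3} shows that for large $n$, uniformly over all instances,
\begin{equation}\label{eq:small}
\lambda3^\lambda\xi\le\tfrac14\quad\text{and}\quad 3^\lambda/B_r\le\tfrac14 .
\end{equation}

\paragraph{Proof of EF.}
Step~3 scales a bundle of total size $y\ge1$ to size $Y(y)=y+\xi((4-y)^+)^\lambda$.
The function $Y$ is increasing by~\eqref{eq:small}, and the scaling factor $Y(y)/y$ is nonincreasing.
If the final bundle of $j$ dominates that of $i$, then $y_j>y_i$.
So the bundle of $j$ was scaled by a factor no larger than that of $i$, and it already dominated before step~3.
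This contradicts the fairness of $\bar{\mathbf v}$.

\paragraph{Proof of SP.}
Let $i$ report $(1,e)$ and put $q=\xi w_i$. The final bundle of $i$ is
\[
\Big(U+\frac q{1+e},\ H+\frac{eq}{1+e}\Big),
\]
which is locally Lipschitz in $e$.
We show that its first coordinate is nonincreasing and its second is nondecreasing.
Since $U'\le0\le H'$ and $q\ge0$, it suffices to prove that almost everywhere
\begin{equation}\label{eq:q}
-H'/e\le q'\le|U'| .
\end{equation}
If $y_i\ge4$, then $q'=0$.
So let $y_i=U+H<4$, and put $\mu=\lambda q/(4-y_i)$.
Then $\lambda q/3\le\mu\le\frac14$ by~\eqref{eq:small}.
For almost every such $e$ and a minimizing $r$,
\begin{equation}\label{eq:qprime}
q'=\frac{w_i}{B_r}\,\bar\sigma_r'-q\,\frac{B_r'}{B_r}-\mu\big(H'-|U'|\big).
\end{equation}
Let $\Gamma=|U'|+H'$.
The identity $H'+e|U'|=U\ge1$ gives $\Gamma\ge1$ and $\max\{\Gamma,1/e\}\le|U'|+H'/e$.
By Lemmas~\ref{lem:stable} and~\ref{lem:step3},
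\[
\frac{|B_r'|}{B_r}\le\frac{3^\lambda+\lambda3^\lambda\sum_j|y_j'|}{B_r}
=O\Big(\frac{\lambda3^\lambda}{\eps^2\sqrt n}\Big)\Gamma\le\Gamma
\]
for large $n$.
Note that $w_i\bar\sigma_r/B_r=q$, and that $q(C_0/\eps+1)\le\lambda q/3\le\mu$ by~\eqref{eq:par}.
Substituting the two bounds on $\bar\sigma_r'$ from Lemma~\ref{lem:stable} into~\eqref{eq:qprime}, we get
\begin{align*}
q'&\le\tfrac14|U'|+\mu\Gamma-\mu\big(H'-|U'|\big)=\big(\tfrac14+2\mu\big)|U'|\le|U'|,\\
q'&\ge-\tfrac14H'-\mu\big(|U'|+H'/e\big)-\mu\big(H'-|U'|\big)\ge-H'/e .
\end{align*}
This proves~\eqref{eq:q}.

The symmetric statement holds for reports $(e,1)$.
An agent reporting $(1,1)$ has no effect on $R_k,a_k,x_k,p_k$, and has $v_i^\theta=1$.
So the output is the same whichever group it is placed in, and the two ranges of reports fit together continuously.
Thus, as the reported ratio $d_{i2}/d_{i1}$ runs through $(0,\infty)$, the amount of resource~1 given to $i$ never increases and the amount of resource~2 never decreases.
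No bundle that $i$ can obtain dominates another, which is SP.\qed
\end{proof}

Theorem~\ref{thm:HDG} follows from Lemma~\ref{lem:four}, since SI gives $\SW\ge n$ and $\eps=O(1/\log n)$.

\subsection{Mechanism $\RB$}\label{sec:RB}
Theorem~\ref{thm:HDG} says nothing about small $n$.
For that range we use resource balancing with a one-agent correction, the principle introduced by Lou and Luo~\cite{LouLuo}.
We specify the rule and prove everything we need about it.

Allow arbitrary real levels.
The function $\Phi_k(t)=P_k(t)+t$ is an increasing continuous bijection of $\mathbb R$.
Mechanism $\RB$ outputs the water-filling allocation with levels $t_k=\Phi_k^{-1}(\zeta)$, for the largest $\zeta$ at which this allocation is feasible.
Such a $\zeta$ exists: the utilities are continuous and nondecreasing in $\zeta$, equal $1$ for very negative $\zeta$, and are unbounded.

\begin{theorem}\label{thm:RB}
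With $2$ resources and any $n\ge2$, mechanism $\RB$ satisfies SI, EF, PO, and SP, and has
\[
\FR_{\SW}(\RB)\le\frac98\quad\text{and}\quad\FR_{\Util}(\RB)\le\min\Big\{\frac32,\frac n{n-1}\Big\}.
\]
\end{theorem}

\begin{proof}
PO follows from the maximality of $\zeta$, and SI and EF from Lemma~\ref{lem:wf}.

For SP, suppose $i\in G_1$ receives $(u_i,h_i)$ when truthful, and a dominating bundle $(\hat u_i,\hat h_i)$ after a misreport; hats refer to the latter outcome.
Since $\hat u_i>1$, the agent still reports to be in $G_1$ and is active.
So $\hat t_1=\hat h_i>h_i\ge t_1$, and no other member of $G_1$ loses. Moreover
\[
\hat\zeta-\zeta\ge(\hat u_i-\hat h_i)-(u_i-h_i)+\hat t_1-t_1\ge\hat u_i-u_i>0,
\]
so no member of $G_2$ loses either.
This is infeasible, because the truthful outcome exhausts a resource.

For the fair-ratios, assume by symmetry that $\sigma_1=0$.
By~\eqref{eq:id}, $\sigma_2=P_1-P_2=t_2-t_1$.

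Suppose first that $x_1(t_1)=0$.
Then every agent has exactly one unit of resource~1.
In any fair allocation, EF makes $A_{i1}$ nonincreasing in $\pi_i=d_{i2}/d_{i1}$.
Chebyshev's sum inequality then bounds its use of resource~2 by $\sum_iA_{i1}\pi_i\le\sum_i\pi_i$, and its social welfare by $\sum_iA_{i1}\max\{1,\pi_i\}\le\sum_i\max\{1,\pi_i\}$.
So $\RB$ is optimal for both objectives.

Now let $x_1(t_1)>0$.
Then both groups are nonempty and $0<t_1\le t_2\le1$.
Thus $\sigma_2<1$ and the utilization exceeds $1-\frac1n$, which proves the utilization bound for $n\ge3$.

Put $\gamma=x_2^*-x_2(t_2)$ and $\delta=x_1(t_1)-x_1^*$, and suppose that $\OPT-\SW=\gamma-\delta>0$.
Resource~1 gives $\delta\ge p_2(t_2^*)-p_2(t_2)$.
If $\gamma\le0$, the right side is at least $\gamma$, a contradiction.
So $\gamma>0$, and $\psi=\delta/\gamma$ lies in $[a_2,1)$.
Resource~2 gives $\gamma\le\sigma_2+t_1\delta<t_2-t_1+t_1\gamma$.
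Hence $(1-t_1)\gamma<t_2-t_1\le(1-t_1)t_2$, and therefore $\gamma<t_2\le1$.

Some agent of $G_2$ has utility at least $t_2/a_2\ge\gamma/\psi$, and the other agents together have at least $n-1+\delta$.
For $n\ge3$ we conclude that
\[
\frac{\OPT-\SW}\SW\le\frac{(1-\psi)\gamma}{(2+\psi+1/\psi)\gamma}=\frac{\psi(1-\psi)}{(1+\psi)^2}\le\frac18,
\]
since $(1+\psi)^2-8\psi(1-\psi)=(1-3\psi)^2$.

It remains to treat $n=2$, with $G_k=\{k\}$ and $u_1>1$.
Here $u_1=\zeta=(1-a_2)u_2+t_2\le u_2$.
So $u_2>1$, which gives $t_2=a_2u_2$ and $u_1=u_2=2/(1+a_2)$.
The welfare loss is at most $(1-a_2)t_2\le u_2/4=\SW/8$.
If $a_2\le\frac12$, the utilization is at least $u_2/2\ge\frac23$.
If $a_2>\frac12$, any feasible SI allocation gives agent~1 at most $2-a_2\le\frac32u_1$ and agent~2 at most $1/a_2\le\frac32u_2$.
In both cases the ratio for utilization is at most $\frac32$.\qed
\end{proof}

\section{Price of Strategyproofness}
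We finish by comparing these guarantees with what any mechanism can achieve.

\begin{definition}[\cite{BLL}]
The \emph{price of SP} for $n$ agents, denoted by $\PoSP_{\SW}(n)$ for social welfare and $\PoSP_{\Util}(n)$ for utilization, is the infimum of the corresponding fair-ratio over all mechanisms satisfying SI, EF, PO, and SP.
\end{definition}

\begin{theorem}\label{thm:price}
With $2$ resources,
\begin{gather*}
1+\frac{1}{4n}-O\Big(\frac1{n^{3/2}}\Big)\le\PoSP_{\SW}(n)\le1+\frac1{4n}+O\Big(\frac1{n\log n}\Big),\\
1+\frac1{2n}-O\Big(\frac1{n^{3/2}}\Big)\le\PoSP_{\Util}(n)\le1+\frac1{n-1}.
\end{gather*}
Moreover, $\max_n\PoSP_{\SW}(n)=\frac98$ and $\max_n\PoSP_{\Util}(n)=\frac32$, both attained at $n=2$.
\end{theorem}

The upper bounds are Theorems~\ref{thm:HDG} and~\ref{thm:RB}, and the lower bounds are Lemmas~\ref{lem:lower} and~\ref{lem:two}.
A welfare lower bound of order $1+\Omega(1/n)$ is already in~\cite{LouLuo}; we need one with the constant $\frac14$.

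\begin{lemma}\label{lem:lower}
Every mechanism $f$ satisfying SI and SP has
\[
\FR_{\SW}(f)\ge1+\frac1{4n}-O(n^{-3/2})\quad\text{and}\quad\FR_{\Util}(f)\ge1+\frac1{2n}-O(n^{-3/2}).
\]
\end{lemma}

\begin{proof}
Both bounds come from one family of instances.

\paragraph{Instance construction.}
Fix $b\in(0,1)$ and $1\le\ell\le n-1$ such that $R=\ell(1-b)\ge b$.
In instance $\mathbf I(a)$, agent~1 has demand $(1,a)$, there are $\ell$ agents with demand $(b,1)$, and the rest have demand $(1,1)$.
For an SI allocation, let $x,y,z\ge0$ be the total utilities of these three classes in excess of $1$ per agent. Then
\[
\sigma_1=R-x-by-z\quad\text{and}\quad\sigma_2=1-a-ax-y-z .
\]
Let $\hat a=1/(1+R)$, so that $1-\hat a=\hat aR$.

\paragraph{Lower bound for the optimal fair allocation.}
For $0<a\le\hat a$ take
\[
x=\frac{R-b(1-a)}{1-ab},\qquad y=\frac{1-a-aR}{1-ab},\qquad z=0,
\]
and split $y$ equally.
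Both $x$ and $y$ are nonnegative and both slacks vanish.
This is a water-filling allocation with levels at most $1$, so it is fair, and its utilization is $1$.
Its social welfare is $n+R$ at $a=\hat a$, and tends to $n+R+1-b$ as $a\to0$.

\paragraph{Upper bound for the mechanism.}
Suppose $f$ gives $x=R-\delta$ on $\mathbf I(\hat a)$, where $\delta\ge0$.
From $\sigma_2\ge0$ we get $y+z\le\hat a\delta$. Hence on $\mathbf I(\hat a)$,
\begin{equation}\label{eq:hi}
\SW\le n+R-(1-\hat a)\delta\quad\text{and}\quad\sigma_1\ge(1-\hat a)\delta .
\end{equation}
For $a<\hat a$, agent~1 could report $(1,\hat a)$, so SP forces $x\ge R-\delta$ on $\mathbf I(a)$.
From $\sigma_1\ge0$ we get $y+z\le(R-x)/b$. Hence on $\mathbf I(a)$,
\begin{equation}\label{eq:lo}
\SW\le n+R+\delta(1/b-1)\quad\text{and}\quad\sigma_2\ge1-a(1+R)-\delta/b .
\end{equation}

For social welfare, take $b=\frac12$ and $\ell=\lfloor\sqrt n\rfloor$.
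Use~\eqref{eq:hi} if $\delta\ge\frac14$, and~\eqref{eq:lo} with $a\to0$ otherwise.
In both cases
\[
\FR_{\SW}(f)\ge1+\frac{1-\hat a}{4n+4R+1}=1+\frac1{4n}-O(n^{-3/2}).
\]
For utilization, take $b=1-n^{-1/2}$ and $\ell=n-1$.
Use~\eqref{eq:hi} if $\delta\ge b/(1+b)$, and~\eqref{eq:lo} with $a\to0$ otherwise.
In both cases
\[
\FR_{\Util}(f)\ge1+\frac{(1-\hat a)b}{(1+b)n}=1+\frac1{2n}-O(n^{-3/2}),
\]
as claimed.\qed
\end{proof}

\begin{lemma}\label{lem:two}
For $n=2$, every mechanism $f$ satisfying PO and SP has $\FR_{\SW}(f)\ge\frac98$ and $\FR_{\Util}(f)\ge\frac32$.
\end{lemma}

\begin{proof}
On the demands $(1,\frac12)$ and $(\frac12,1)$ a resource is exhausted, so some agent has utility at least $\frac43$.
By symmetry, let it be agent~1.
Change its demand to $(1,a)$ with $a<\frac12$.
By SP we still have $u_1\ge\frac43$, and resource~1 gives $u_2\le4-2u_1$.
So the social welfare is at most $\frac83$ and the utilization is at most $\frac23+a$.
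The new instance is $\mathbf I(a)$ from the previous proof, with $\ell=1$ and $b=\frac12$.
It has a fair allocation with utilization $1$ whose social welfare tends to $3$.
Letting $a\to0$ gives both bounds.\qed
\end{proof}

\section{Conclusion}
For two resources, we have shown that the price of strategyproofness for social welfare is $1+(\frac14+o(1))/n$.
Its maximum over $n$ is $\frac98$, and the corresponding maximum for utilization is $\frac32$.
Three questions remain.
For utilization, we only know that the coefficient of $1/n$ lies between $\frac12$ and $1$.
For social welfare, we do not know the exact price for any fixed $n\ge3$.
Finally, it would be useful to reach the constant $\frac14$ with a mechanism simple enough to run in a cluster scheduler.

\end{document}
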